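# A short proof of the Adduci–Mityagin theorem on the perturbed harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adduci and Mityagin proved that the root functions of $-d^2/dx^2+x^2+b(x)$ form an unconditional basis of $L^2(\mathbb R)$ whenever $\|bh_k\|_2\to0$, where $h_k$ are the Hermite functions. We give an elementary proof. After the usual localization of the spectrum, it needs only Parseval's identity, a Neumann series and a dimension count. It uses no Hilbert transform, basis criterion or completeness theorem.

## 1. The theorem

Let $(e_k)_{k\ge0}$ be an orthonormal basis of a complex Hilbert space $H$, and write $f_k=\langle f,e_k\rangle$. Let $A$ be the self-adjoint operator with
$$Ae_k=\mu_ke_k,\qquad \mu_k=2k+1.$$
Let $B\colon D(A)\to H$ be linear and bounded for the graph norm of $A$. Put
$$L=A+B,\qquad D(L)=D(A),\qquad \beta_k=\|Be_k\|,\qquad \beta=\sup_k\beta_k,$$
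and write $R_0(z)=(z-A)^{-1}$ and $R(z)=(z-L)^{-1}$. We exclude the trivial case $B=0$.

In the main example, $A=-d^2/dx^2+x^2$, the $e_k=h_k$ are the normalized Hermite functions, and $B$ is multiplication by a complex function in
$$V=\{b\in L^2_{\rm loc}(\mathbb R):\ bh_k\in L^2\text{ for all }k,\ \ \|bh_k\|_2\to0\}.$$
This fits the setting above. Indeed, for $f\in D(A)$ we have $\sum|f_k|\le C\|Af\|$, so $\sum f_k\,bh_k$ converges in $L^2$. Multiplication by $b$ is closed, so the sum is $bf$, and $\|bf\|\le C\beta\|Af\|$.

We use the regions and contours of [1]:
$$Y=8(\beta+2\pi\beta^2),\qquad \Pi_N=\{|\operatorname{Re}z|<2N,\ |\operatorname{Im}z|<Y\},$$
$$\Sigma_N=\Pi_N\cup\bigcup_{n\ge N}\{|z-\mu_n|<\tfrac1{16}\},\qquad \Gamma_n=\{|z-\mu_n|=1\}.$$

**Theorem 1** (Adduci–Mityagin). *Suppose $\beta_k\to0$. Then the following hold for all sufficiently large $N$.*

*(a) The operator $L$ has compact resolvent, and its spectrum lies in $\Sigma_N$. The Riesz projections*
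$$S_N=\frac1{2\pi i}\oint_{\partial\Pi_N}R(z)\,dz,\qquad P_n=\frac1{2\pi i}\oint_{\Gamma_n}R(z)\,dz\quad(n\ge N)$$
*have ranks $N$ and $1$ respectively.*

*(b) For every $f\in H$,*
$$f=S_Nf+\sum_{n\ge N}P_nf,\tag{1}$$
*and the series converges unconditionally. Any basis of $\operatorname{ran}S_N$, together with the eigenvectors $P_ne_n$ for $n\ge N$, is a Riesz basis of $H$.*

If the spectrum also lies in $\Sigma_{N_*}$ for some $N_*<N$, then $S_N=S_{N_*}+P_{N_*}+\dots+P_{N-1}$. So (1) holds for every index at which the localization holds. In particular, Theorem 1 contains the main theorem of [1] (Theorem 3 in the arXiv version) exactly as stated there.

## 2. Earlier proofs and what is new

Earlier work follows two routes.

**Kato's lemma and the Hilbert transform.** Let $P_n^0f=f_ne_n$. The proof in [1] shows that
$$\sum_{n\ge N}\|P_n^0(P_n-P_n^0)f\|^2\le\tfrac12\|f\|^2$$
and then invokes Kato's similarity lemma [3, Lemma V.4.17a]. The inequality rests on weighted, vector-valued bounds for a perturbed discrete Hilbert transform.

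The sequel [2] removes the weights and allows more general spectra. Its proof is the simplest earlier proof of Theorem 1 that I know. It still needs Kato's lemma, the $\ell^2$-boundedness of the Hilbert transform, and five lemmas that transfer this bound to perturbed nodes and vector-valued sequences.

**The Gohberg–Krein criterion.** Here one proves that the projections form a complete system, and separately that $\sum|\langle P_nf,f\rangle|<\infty$. A criterion for unconditional bases then applies. See [5, §6], [6] and [9].

Several later results go further than [1].

- Shkalikov [4] obtained an unconditional basis with parentheses assuming only $\sup\beta_k<\infty$. (My account of [4, 5] relies on their abstracts and on the descriptions in [2, 6, 9].)
- Mityagin and Siegl [7, 8, 9] treat form perturbations, including singular potentials that are not covered here. Their test in [9] does not contain Theorem 1. It forces $\sum|\langle Be_k,e_k\rangle|/\mu_k<\infty$, which fails for $b(x)=1/\log(2+|x|)\in V$.

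**What is new** is the proof, specifically Step 2 below. The proofs in [1, 2] apply all the operators $P_n-P_n^0$ to one vector $f$. This produces the sums $\sum_kf_kBe_k/(z-\mu_k)$, whose kernel $1/(n-k)$ is not summable, so cancellation is needed.

We apply $P_n-P_n^0$ only to $e_n$, and the sum collapses to one term. We then move the remaining free resolvent onto a test vector. There Parseval's identity gives a positive, summable kernel of size $|n-k|^{-2}$. The resulting bound says directly that the eigenvectors are the images of the $e_n$ under an operator close to the identity.

The other ingredients are classical. Step 1 is the standard localization, as in [1]. Step 3 is the perturbation argument of Paley and Wiener [10], followed by a dimension count. Summing $\|R_0(z)g\|^2$ over contours is familiar for bounded perturbations; see [6].

We use two textbook facts about projections [3, §§I.4.6, III.6.4]. Riesz projections belonging to disjoint parts of the spectrum annihilate each other, and a norm-continuous path of projections has constant rank.

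## 3. Proof of Theorem 1

### Step 1. Localization

Since $BR_0(z)f=\sum_k f_kBe_k/(z-\mu_k)$, the Cauchy–Schwarz inequality gives
$$\|BR_0(z)\|^2\le s(z):=\sum_k\frac{\beta_k^2}{|z-\mu_k|^2}.$$
If $|\operatorname{Im}z|\ge Y$, comparison with an integral gives
$$s(z)\le\beta^2\Big(\frac2{Y^2}+\frac{\pi}{2Y}\Big)\le\frac1{16}.$$
On the set $\Omega=\{z:\ |z-\mu_k|\ge\frac1{16}\text{ for all }k\}$, the sum $\sum_k|z-\mu_k|^{-2}$ is bounded by a constant $C$. Hence, for every $J$,
$$s(z)\le\beta^2\sum_{k<J}|z-\mu_k|^{-2}+C\sup_{k\ge J}\beta_k^2\qquad(z\in\Omega).$$
So $s(z)\to0$ as $z\to\infty$ in $\Omega$.

A point outside $\Sigma_N$ either has $|\operatorname{Im}z|\ge Y$, or lies in $\Omega$ and has $|z|\ge2N$. Therefore, for large $N$, we have $\|BR_0(z)\|\le\frac12$ outside $\Sigma_N$. For such $z$ and $0\le t\le1$, the Neumann series gives
$$(z-A-tB)^{-1}=R_0(z)\big(I-tBR_0(z)\big)^{-1},\qquad \big\|\big(I-tBR_0(z)\big)^{-1}\big\|\le2.\tag{2}$$
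This resolvent is compact because $R_0(z)$ is. The contours $\partial\Pi_N$ and $\Gamma_n$, $n\ge N$, lie outside $\Sigma_N$. So the corresponding Riesz projections of $A+tB$ are norm-continuous in $t$, and they have the same ranks at $t=1$ as at $t=0$. This proves (a).

### Step 2. The estimate

For $n\ge N$ put $\varphi_n=P_ne_n$. Apply $R(z)$ to the identity $(z-L)e_n=(z-\mu_n)e_n-Be_n$, divide by $z-\mu_n$, and integrate over $\Gamma_n$. This gives
$$\varphi_n-e_n=\frac1{2\pi i}\oint_{\Gamma_n}R(z)Be_n\,\frac{dz}{z-\mu_n}.$$
In other words, $\varphi_n-e_n$ is the mean value of $R(z)Be_n$ on the circle $\Gamma_n$.

Let $g\in H$ and $d_{nk}=\operatorname{dist}(\mu_k,\Gamma_n)$. For $z\in\Gamma_n$, formula (2) and Parseval's identity give
$$|\langle R(z)Be_n,g\rangle|^2=\big|\big\langle (I-BR_0(z))^{-1}Be_n,\ R_0(z)^*g\big\rangle\big|^2\le4\beta_n^2\sum_k\frac{|g_k|^2}{d_{nk}^2}.$$
The same bound therefore holds for $|\langle\varphi_n-e_n,g\rangle|^2$. Summing over $n$, we obtain
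$$\sum_{n\ge N}|\langle\varphi_n-e_n,g\rangle|^2\le q_N\|g\|^2,\qquad q_N:=4\sup_k\sum_{n\ge N}\frac{\beta_n^2}{d_{nk}^2}.\tag{3}$$
Here $d_{kk}=1$, and $d_{nk}=2|n-k|-1$ for $n\ne k$. Thus $\sum_nd_{nk}^{-2}\le1+\pi^2/4<4$. Take $N$ so large that also $\beta_n\le\frac14$ for all $n\ge N$. Then $q_N<1$.

### Step 3. Conclusion

By (3), the operator
$$Tg=\sum_{n\ge N}\langle g,\varphi_n-e_n\rangle e_n$$
has norm less than $1$. Hence $W=I+T^*$ is boundedly invertible, and $We_n=\varphi_n$ for $n\ge N$.

Let $H_N$ be the closed span of $\{e_n:n\ge N\}$. Then $WH_N$ has codimension $N$. It is contained in $\ker S_N$, because $S_NP_n=0$. By (a), $\ker S_N$ also has codimension $N$. Therefore
$$WH_N=\ker S_N.$$

Given $f\in H$, we can thus find $u\in H_N$ with
$$f-S_Nf=Wu=\sum_{n\ge N}u_n\varphi_n.$$
This series converges unconditionally, since it is the image of an orthogonal series under $W$. Applying $P_m$ gives $P_mf=u_m\varphi_m$, which proves (1).

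Finally, $(\varphi_n)_{n\ge N}=(We_n)_{n\ge N}$ is a Riesz basis of $\ker S_N$. Adding any basis of the finite-dimensional complement $\operatorname{ran}S_N$ gives a Riesz basis of $H$. ∎

## 4. Complements

The proof of the main theorem is complete. Sections 4.1 and 4.2 recover the remaining assertions in the abstract of [1]. Section 4.3 shows that the same proof works for unevenly spaced eigenvalues.

### 4.1. Potentials in $L^p$

Let $b\in L^p(\mathbb R)$ with $2\le p<\infty$, or let $b$ be bounded and tend to $0$ at infinity. For each $\delta>0$, the function $b_\delta=b\,\mathbf 1_{\{|b|>\delta\}}$ lies in $L^2$, and
$$\|bh_k\|_2\le\delta+\|b_\delta\|_2\|h_k\|_\infty.$$
The classical bound $\|h_k\|_\infty=O(k^{-1/12})$ [11, §1.5] now shows that $b\in V$. So Theorem 1 applies.

### 4.2. Bounded perturbations of norm less than one

The next result is deduced in [1] from a theorem of Katsnelson, and it is generalized in [6]. The kernel of Step 2 gives a direct proof.

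**Proposition 2.** *Let $B$ be bounded with $\rho=\|B\|<1$. Then the projections $P_n$ are defined and have rank one for all $n\ge0$. For every $f\in H$ we have $f=\sum_{n\ge0}P_nf$, with unconditional convergence.*

*Proof.* Outside the discs $|z-\mu_n|<1$ we have $\|BR_0(z)\|\le\rho$. So (2) holds there with $(1-\rho)^{-1}$ in place of $2$, and the ranks are as claimed. As in Step 2,
$$\|P_n^*g\|^2\le\max_{z\in\Gamma_n}\|R(z)^*g\|^2\le(1-\rho)^{-2}\sum_k\frac{|g_k|^2}{d_{nk}^2}.$$
Hence $\sum_n\|P_n^*g\|^2\le K^2\|g\|^2$ with $K=2/(1-\rho)$. The $P_n^*$ are the Riesz projections of $A+B^*$, so likewise $\sum_n\|P_nf\|^2\le K^2\|f\|^2$.

Since $\langle P_nf,g\rangle=\langle P_nf,P_n^*g\rangle$, the Cauchy–Schwarz inequality gives
$$\Big\|\sum_{n\in F}P_nf\Big\|^2\le K^2\sum_{n\in F}\|P_nf\|^2$$
for every finite set $F$. So $\sum P_nf$ converges unconditionally.

The vector $v=f-\sum P_nf$ is annihilated by every $P_n$. The only singularities of $R$ are simple poles with residues $P_n$, so $R(z)v$ extends to an entire function. This function is bounded outside the discs, hence everywhere by the maximum principle. It tends to $0$ as $z\to-\infty$. By Liouville's theorem it vanishes, so $v=0$. ∎

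### 4.3. Arbitrary gaps

Now let the eigenvalues of $A$ be any real sequence $\mu_0<\mu_1<\cdots$ tending to infinity. Put
$$r_n=\tfrac12\min_{k\ne n}|\mu_n-\mu_k|,\qquad D_n=\{|z-\mu_n|<r_n\}.$$
The discs $D_n$ are pairwise disjoint. Redefine
$$\Gamma_n=\partial D_n,\qquad \Pi_N=\{|z|<\mu_N-r_N\},\qquad\Sigma_N=\Pi_N\cup\bigcup_{n\ge N}D_n.$$

**Theorem 3.** *With this notation, conclusions (a) and (b) of Theorem 1 hold for all large $N$, provided that*
$$\tau_n:=\frac{\beta_n^2}{r_n^2}+\sum_{k\ne n}\frac{\beta_k^2}{|\mu_n-\mu_k|^2}\longrightarrow0.$$

*Proof.* Since one $\tau_n$ is finite, all of them are. Section 3 used the spacing of the $\mu_k$ and the decay of the $\beta_k$ only to obtain two bounds: $s\le\frac14$ outside $\Sigma_N$, and $q_N<1$. We check both for large $N$.

Let $z$ lie outside all the $D_k$, and let $\mu_n$ be an eigenvalue nearest to $z$. Then $|z-\mu_n|\ge r_n$ and $|z-\mu_k|\ge\frac12|\mu_n-\mu_k|$. So the series $s(z)$ is dominated term by term by the series $4\tau_n$. This gives $s(z)\le\frac14$ except for finitely many values of $n$. For each exceptional $n$, dominated convergence gives $s(z)\le\frac14$ once $|z|$ is large. The radius of $\Pi_N$ tends to infinity, and $\Pi_N$ contains $D_0,\dots,D_{N-1}$ for large $N$. The first bound follows.

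Next, $d_{kk}=r_k$ and $d_{nk}\ge\frac12|\mu_n-\mu_k|$. Hence $\sum_{n\ge N}\beta_n^2/d_{nk}^2$ is at most $4\tau_k$, and for each fixed $k$ it tends to $0$ as $N\to\infty$. Since $\tau_k\to0$, it follows that $q_N\to0$. ∎

**Example.** Index the eigenvalues from $1$, and suppose that for some $\alpha>0$ and $c>0$,
$$\mu_{k+1}-\mu_k\ge ck^{\alpha-1},\qquad\beta_k=o(k^{\alpha-1}).$$
Then $\beta_n/r_n\to0$. For $k\ge n/2$ we have $|\mu_n-\mu_k|\ge c'|n-k|k^{\alpha-1}$, so these terms contribute $o(1)$ to $\tau_n$. For $k<n/2$ we have $\mu_n-\mu_k\ge c'n^\alpha$, so these terms contribute
$$O\Big(\sum_{k<n}(k/n)^{2\alpha}k^{-2}\Big)=o(1).$$
Thus Theorem 3 applies for every $\alpha>0$. The corresponding theorem in [2] requires $\alpha>\frac12$. Its authors point out that the Hilbert-transform inequality behind their proof is false for $\alpha\le\frac12$.
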